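\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Lk}{\mathop{\rm Lk}\nolimits}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}

\title{Local formulae for Pontrjagin classes\\ and the rational Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of A. A. Gaifullin, every polynomial in the rational
Pontrjagin classes of a combinatorial manifold is dual to a rational
cycle in which the coefficient of a simplex is a universal function of
its link. This function is unique up to a coboundary, and every function
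of links that always yields cycles arises in this way. We give a short
proof of the whole theorem. The construction of manifolds with
prescribed links is replaced by an average over labellings of dual
cells, followed by the rational Hurewicz theorem.
\end{abstract}

\section{Introduction}

It is an old problem to represent the homology class dual to a
Pontrjagin class of a triangulated manifold by a cycle that can be read
off locally from the triangulation. We begin with the earlier results.

A. M. Gabrielov, I. M. Gelfand and M. V. Losik~\cite{GGL} treated the
first Pontrjagin class, and I. M. Gelfand and R. D.
MacPherson~\cite{GM} treated the higher ones. Their formulae require a
smoothing or a combinatorial substitute for it. J. Cheeger's
formulae~\cite{C} use only links of simplices, but have real
coefficients. N. Levitt and C. Rourke~\cite{LR} proved that rational
formulae using only links exist once the dimension of the manifold is
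fixed.

A. A. Gaifullin~\cite[Theorem 2.1]{G1} showed that one function of links
serves in all dimensions, and classified such functions. They are the
cocycles of a complex $\T^*(\Q)$ whose cohomology is $H^*(BPL;\Q)$.
In~\cite{G1} existence is referred to~\cite{LR}, and uniqueness to the
full version~\cite{G2}. Later Gaifullin~\cite{G3} gave a more direct
proof, which is the simplest one known to us. It rests on an explicit
construction of a closed manifold whose vertex links realize a multiple
of a given cycle of spheres. This construction passes through cubic cell
complexes and occupies sections 2.1--2.8 of~\cite{G3}.

Our proof needs no such construction. Label the facets of a dual cell by
distinct elements of $\{0,\ldots,k\}$. The cell then becomes a
$k$-simplex of a highly connected space whose homotopy groups are the
bordism groups. The average over all labellings commutes with the
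boundary operator, so a cycle of spheres gives a cycle in this space. By
the rational Hurewicz theorem a multiple of its class is spherical, that
is, it is represented by a closed manifold. The same average, applied to
boundaries, gives the existence of local formulae.

In section 2 we state the theorem and list four classical results on
which the proof depends. In section 3 we compute the homology of the
complex of spheres. In section 4 we pass from characteristic numbers to
characteristic classes. We use no result of~\cite{G1,G2,G3,LR}, and no
theorem on stellar or bistellar moves. On the other hand, the proof gives
no explicit formulae. In particular, we do not discuss the description of
the formulae for the first Pontrjagin class in~\cite[section 3]{G1}.

Several ideas are borrowed. The space just mentioned is a cellular
version of F. Quinn's bordism space~\cite{Q}; see also~\cite{BRS,LM}.
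Averaging is the device by which orderings of vertices are removed
in~\cite{LR}. The view of the complex of spheres as a complex of simple
cells is taken from~\cite{G3}. Section 3.4 adapts Gaifullin's closing of
boundary links by cones~\cite[section 2.2]{G1} and his comparison of a
sphere with its barycentric subdivision~\cite{G3}. The cylinder in
section 3.1 is a form of M. Lipyanskiy's creasing, see~\cite{FMS}.
Section 4 follows the plan of~\cite[section 2.4]{G1}, with a single
restriction formula in place of the arguments on subdivisions and joins.
The step that we believe to be new is the averaging map into Quinn's
space in section 3.3.

{\bf Terminology and notation.} We work in the PL category and use its
basic facts~\cite{RS1} freely. Manifolds are compact. Homology and
cohomology have rational coefficients, and $\Omega_n$ is the oriented PL
bordism group. A {\it sphere} is a simplicial complex PL homeomorphic to
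the boundary of a simplex. The $(-1)$-sphere $\{\emptyset\}$ is allowed.
An orientation of this sphere, or of a point, is a sign. A minus sign
before a complex reverses its orientation. We orient links so that
$(v_1,\ldots,v_k)$ is positive in $\Lk v$ when $(v,v_1,\ldots,v_k)$ is
positive. Hence for every edge $\{v,w\}$ we have
\begin{equation}\label{sign}
\Lk_{\Lk v}w=-\Lk_{\Lk w}v.
\end{equation}

A {\it ball complex} is a regular cell decomposition of a compact
polyhedron into PL balls. An isomorphism of ball complexes is an
isomorphism of their posets of cells. It acts simplicially on the
barycentric subdivisions, which we denote by primes. For a closed
combinatorial manifold $K$, let $K^*$ be the ball complex of dual cells
$D(\sigma)$. The cell $D(\sigma)$ is the cone over $(\Lk\sigma)'$. Given
an orientation of $\Lk\sigma$, we orient $D(\sigma)$ so that it induces
this orientation on its boundary. Then
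\begin{equation}\label{dual}
\partial D(\sigma)=\sum_{v\in\Lk\sigma}D(\sigma*v),
\end{equation}
where $\Lk(\sigma*v)$ is oriented as the link of the vertex $v$ in
$\Lk\sigma$.

\section{Local formulae and bordisms}

\subsection{Definitions and the main theorem}

For $n\ge0$ let $\T_n$ be the rational vector space generated by the
isomorphism classes of oriented $(n-1)$-spheres $L$, subject to the
relations $L+(-L)=0$. Put $\partial L=\sum_v\Lk v$, summing over the
vertices of $L$. By~\eqref{sign}, $\T_*$ is a chain complex. Its dual
$\T^*(\Q)$ consists of the functions $f$ on oriented spheres with
$f(-L)=-f(L)$, and has differential $\delta f=f\circ\partial$.

Take $f\in\T^n(\Q)$ and a closed combinatorial manifold $K$. A
coorientation of a simplex means an orientation of its link. The
cooriented chain
$$
f_\sharp(K)=\sum_{\dim\sigma=\dim K-n}f(\Lk\sigma)\,\sigma
$$
is Poincar\'e dual to the cellular $n$-cochain $f^\sharp(K)$ on $K^*$
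given by
\begin{equation}\label{cochain}
D(\sigma)\mapsto f(\Lk\sigma).
\end{equation}
One calls $f$ a {\it local formula} if $f_\sharp(K)$ is always a cycle.
By~\eqref{dual}, the coboundary of $f^\sharp(K)$ is
$(\delta f)^\sharp(K)$. Every sphere is the link of a vertex in its
suspension, so the local formulae are exactly the cocycles of $\T^*(\Q)$.
Moreover, for a cocycle $f$ the class of $f^\sharp(K)$ in $H^n(|K|)$
depends only on the class $\psi$ of $f$. We write it as $\psi^\sharp(K)$.

\begin{theorem}[Gaifullin]\label{main}
For each $p\in H^n(BPL;\Q)$ exactly one class
$\phi_p\in H^n(\T^*(\Q))$ satisfies $\phi_p^\sharp(K)=p(|K|)$ for all
closed combinatorial manifolds $K$, of all dimensions, orientable or not.
The map $p\mapsto\phi_p$ is an isomorphism of $H^*(BPL;\Q)$ onto
$H^*(\T^*(\Q))$.
\end{theorem}

\begin{corr}
As a graded vector space, $H^*(\T^*(\Q))$ is $\Q[p_1,p_2,\ldots]$ with
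$\deg p_j=4j$. Every local formula represents a polynomial in the
Pontrjagin classes, and this polynomial is zero if and only if the
formula is a coboundary.
\end{corr}

For a closed oriented combinatorial $n$-manifold $K$ put
$\lambda(K)=\sum_v\Lk v\in\T_n$. This is a cycle by~\eqref{sign}. The
main part of the work is the following statement, which is dual
to~\cite[Theorem 2.2]{G1}.

\begin{theorem}\label{bord}
The assignment $[K]\mapsto[\lambda(K)]$ gives a well-defined isomorphism
$\Omega_n\otimes\Q\to H_n(\T_*)$.
\end{theorem}

\subsection{Classical results}

The first two results are used in~\cite{G1} as well. The other two belong
to general homotopy theory.

\medskip\noindent
(A) {\it The ring $H^*(BPL;\Q)$ is $\Q[p_1,p_2,\ldots]$, and
characteristic numbers give an isomorphism
$H^n(BPL;\Q)\cong\Hom(\Omega_n,\Q)$.} See~\cite{W}.

\medskip\noindent
(B) {\it If $M$ is a closed oriented manifold of dimension $m\ge2n+2$,
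then $H_n(M)$ is spanned by the classes of closed oriented submanifolds
$N^n$ that have a product neighborhood $N\times D^{m-n}$.} This is the
basis of the definition of combinatorial Pontrjagin classes by Rokhlin,
Schwarz and Thom; see~\cite{T} and~\cite[\S20]{MS}.

\medskip\noindent
(C) {\it If a space $X$ is $(r-1)$-connected and $r\ge n+2$, where
$n\ge0$, then the Hurewicz map $\pi_{r+n}(X)\otimes\Q\to H_{r+n}(X)$ is
an isomorphism.} This goes back to Serre; see~\cite{KK}.

\medskip
Recall that a {\it $\Delta$-set} has simplices and face operators $d_i$
with $d_ad_b=d_{b-1}d_a$ for $a<b$, but no degeneracies. A {\it horn} is
a family of $(k-1)$-simplices $x_i$, $i\in\{0,\ldots,k\}\setminus\{j\}$,
with $d_ax_b=d_{b-1}x_a$ for $a<b$. The $\Delta$-set is {\it Kan} if for
every horn there is a $k$-simplex $x$ with $d_ix=x_i$ for all $i\ne j$.
It is {\it pointed} if we have chosen a $\Delta$-subset with one simplex
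$*$ in each dimension.

\medskip\noindent
(D) {\it Let $X$ be a pointed Kan $\Delta$-set. Then $\pi_k(|X|)$ is the
set of $k$-simplices all of whose faces are $*$, where $x$ and $y$ are
identified when some simplex has the faces $x,y,*,\ldots,*$. If $k\ge2$
and some simplex has the faces $x,y,z,*,\ldots,*$, then $[y]=[x]+[z]$.
The Hurewicz image of $[x]$ is represented by the cycle $x-*$.}
See~\cite{RS2} and~\cite[\S11]{R}.

\section{The homology of the complex $\T_*$}

\subsection{Manifolds with faces}

For a set $S$ of indices we abbreviate $S\cup\{i\}$ to $Si$. An {\it
$n$-manifold with faces} is a ball complex $W$, which is an oriented
$n$-manifold, together with a finite family of subcomplexes $W_i$
satisfying the following condition. Each {\it face}
$W_S=\bigcap_{i\in S}W_i$, including $W_\emptyset=W$, is either empty or
a manifold with
\begin{equation}\label{faces}
\dim W_S=n-|S|,\qquad \partial W_S=\bigcup_{i\notin S}W_{Si}.
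\end{equation}
The nonempty $W_i$ are the {\it facets}. They need not be connected. A
facet $W_i$, with the boundary orientation and the subcomplexes $W_{ij}$,
is again a manifold with faces. The orientations that $W_{ij}$ receives
from $W_i$ and from $W_j$ are opposite. An isomorphism of manifolds with
faces is an isomorphism of ball complexes that preserves the orientation
and the set of facets. The indices are ignored.

Let $\M_n$ be the rational vector space generated by the isomorphism
classes of $n$-manifolds with faces, subject to the relations
$W+(-W)=0$. In particular, the empty manifold is zero. The operator
$W\mapsto\sum_iW_i$ makes $\M_*$ a chain complex.

\begin{propos}\label{M}
Regarding a closed oriented manifold, with any ball decomposition, as a
cycle of $\M_*$ gives a well-defined isomorphism
$\iota:\Omega_n\otimes\Q\to H_n(\M_*)$.
\end{propos}

For an oriented $(n-1)$-sphere $L$ let $P(L)$ be the ball complex
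consisting of one $n$-cell and its boundary $L^*$. This is a manifold
with faces whose facets are the dual cells $D(v)=P(\Lk v)$ of the
vertices of $L$. So $P:\T_*\to\M_*$ is a chain map.

\begin{propos}\label{P}
There is a chain map $\alpha:\M_*\to\T_*$ such that $\alpha P$ is chain
homotopic to the identity.
\end{propos}

We prove Proposition~\ref{M} in sections 3.2 and 3.3, and
Proposition~\ref{P} in section~3.4.

\begin{proof}[Proof of Theorem~\ref{bord}]
Let $K$ be a closed oriented combinatorial $n$-manifold. The cylinder
$K^*\times[0,1]$ is a manifold with faces if we take as facets
$K^*\times0$ and the cells $D(v)\times1$, where $v$ runs over the
vertices of $K$. Its boundary in $\M_*$ is $\pm(P\lambda(K)-K^*)$. Hence
$P_*[\lambda(K)]=\iota[K]$. Thus $P_*$ is surjective by
Proposition~\ref{M}, and it is injective by Proposition~\ref{P}. The
assignment in the theorem is the isomorphism $P_*^{-1}\iota$.
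\end{proof}

\subsection{The $\Delta$-sets $X_r$ and their homotopy groups}

Fix $r\ge2$. A {\it marking} of an $n$-manifold with faces consists of:\\
1) an indexing of its facets by distinct elements of $\{0,\ldots,r+n\}$,
with $W_i=\emptyset$ for the unused indices;\\
2) for each face $W_S$, a numbering of all its cells by the consecutive
integers $1,2,\ldots$; the numberings of different faces are unrelated.

Thus a manifold with faces has finitely many markings, and a marked
manifold has no nontrivial automorphisms.

The $k$-simplices of $X_r$ are the isomorphism classes of marked
$(k-r)$-manifolds with faces. The empty manifold is the base simplex $*$
in every dimension, and is the only simplex for $k<r$. Put
$d_iW=(-1)^iW_i$, keeping the numberings and lowering by one the indices
greater than $i$. The signs ensure that $d_ad_b=d_{b-1}d_a$ for $a<b$.

The next proposition is standard for Quinn's spaces, cf.~\cite{BRS,LM,Q}.
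We prove it for our version.

\begin{propos}\label{X}
The $\Delta$-set $X_r$ is Kan and $(r-1)$-connected. Regarding a marked
closed manifold as a simplex gives an isomorphism
$\Omega_n\cong\pi_{r+n}(|X_r|)$.
\end{propos}

\begin{proof}
Take a horn $x_i$, $i\ne j$. Write $x_i=(-1)^iW_i$, and reindex the
facets of $W_i$ by $\{0,\ldots,k\}\setminus\{i\}$, preserving the order.
The equations of the horn identify the facet $b$ of $W_a$ with the facet
$a$ of $W_b$. These identifications reverse the orientations and preserve
the indices and the numberings. A map preserving a numbering is unique,
so they are compatible on all smaller faces. Gluing therefore gives a
ball complex $A=\bigcup_{i\ne j}W_i$ with subcomplexes $W_S$ for all
$S\ne\emptyset,\{j\}$. They satisfy~\eqref{faces} with $n=k-r$, and
$W_S\cap W_R=W_{S\cup R}$.

Let $a,b\ne j$ be distinct indices, and let $S$ contain neither of them.
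The manifolds $W_{Sa}$ and $W_{Sb}$ meet in $W_{Sab}$, which is a
submanifold of codimension zero in the boundary of each. So their union
is a manifold with boundary $\bigcup_{i\notin Sab}(W_{Sai}\cup W_{Sbi})$.
This means that the above properties persist if we merge $a$ and $b$ into
one index $c$ and put $W_{Sc}=W_{Sa}\cup W_{Sb}$. After merging all the
indices other than $j$, we find that $A$ is a manifold with boundary
$\bigcup_{i\ne j}W_{ij}$. The orientations of the $W_i$ combine to an
orientation of $A$.

The horn is now filled by $A\times[0,1]$ with the facets $W_i\times0$ for
$i\ne j$ and the $j$th facet $(A\times1)\cup(\partial A\times[0,1])$. We
orient it so as to induce the given orientation on $A\times0$, and number
the cells of its two new faces arbitrarily. So $X_r$ is Kan.

Apply (D). There are no simplices other than $*$ below dimension $r$, so
$X_r$ is $(r-1)$-connected. An $(r+n)$-simplex with all faces $*$ is a
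marked closed $n$-manifold, and a simplex with the faces
$x,y,*,\ldots,*$ is a bordism between $x$ and $y$. Conversely, any
bordism between $x$ and $y$ gives such a simplex: triangulate it so that
the cells $e$ of $x$ and $y$ are subcomplexes, and attach a collar made
of the cells $e\times[0,1]$. Finally, the cylinder over $x\sqcup z$ gives
a simplex with the faces $x,\,x\sqcup z,\,z,*,\ldots,*$. Hence addition
is disjoint union.
\end{proof}

\subsection{Averaging over markings}

Forgetting the marking gives a chain map $u:C_{r+*}(X_r;\Q)\to\M_*$,
because the sign in $d_iW=(-1)^iW_i$ cancels the sign in the boundary
operator $\sum(-1)^id_i$. Let $\M^r_*\subset\M_*$ be the subcomplex
spanned by the manifolds with at most $r$ facets. Such a manifold $W$ has
a finite nonempty set of markings $\mu$. Put
$$
W^\mu=\tfrac12\bigl((W,\mu)-(-W,\mu)\bigr),\qquad
\beta(W)=\frac1{\#\{\mu\}}\sum_\mu W^\mu .
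$$
Then $\beta(-W)=-\beta(W)$, so we have a linear map
$\beta:\M^r_*\to C_{r+*}(X_r;\Q)$. Clearly $u\beta(W)=W$.

\begin{propos}\label{beta}
The map $\beta$ is a chain map.
\end{propos}

\begin{proof}
The signs cancel as before, and the empty $W_i$ contribute zero. Hence
$\partial W^\mu=\sum_FF^{\mu|F}$, where $F$ runs over the facets of $W$
and $\mu|F$ is the induced marking. It remains to see that all markings
of $F$ are induced by equally many markings of $W$. To extend a marking
of $F$, first give $F$ an arbitrary index. The indices of the facets
meeting $F$ and the numberings of the faces of $F$ are then prescribed.
The number of ways to choose the other indices and numberings does not
depend on the marking of~$F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{M}]
For every $r\ge n+2$, Proposition~\ref{X} and (C) give an isomorphism
$$
h:\Omega_n\otimes\Q\to H_{r+n}(X_r),\qquad h[M]=[(M,\mu)-*].
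$$
We have $\iota=u_*h$, so $\iota$ is a well-defined homomorphism.

Let $z\in\M_n$ be a cycle, and take $r$ so large that $z\in\M^r_n$. Then
$\beta z$ is a cycle and $z=u\beta z$. Hence $[z]$ lies in the image of
$u_*h$, and $\iota$ is surjective.

Every element of $\Omega_n\otimes\Q$ is a rational multiple of the class
of a closed manifold $M$. Suppose that $M=\partial y$ in $\M_*$, and take
$r$ so large that $y\in\M^r_{n+1}$. The cycle $\beta(M)=\partial\beta(y)$
represents $\frac12(h[M]-h[-M])=h[M]$. So $h[M]=0$, and $\iota$ is
injective.
\end{proof}

\begin{note}
The cells are needed to make the set of markings finite. If manifolds
with faces were taken up to homeomorphism, Proposition~\ref{M} would
fail; cf.~\cite[section 1.1]{Y} for the smooth case. Indeed, a cylinder
as in section 3.1 would make $\mathbb CP^2$ homologous to the sum of its
three standard bidisks. Each bidisk has an orientation reversing
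homeomorphism that preserves its facets, and so would be zero.
\end{note}

\subsection{The chain map $\alpha$}

Let $W$ be an $n$-manifold with faces. Regard the indices of its facets
as new vertices, and sets of indices as simplices. Form the simplicial
complex
$$
\widehat W=\bigcup_{S:\ W_S\ne\emptyset}S*W_S' .
$$
It contains $W'$ as a full subcomplex.

\begin{propos}\label{link}
The link in $\widehat W$ of any vertex $v$ of $W'$ is an $(n-1)$-sphere.
\end{propos}

\begin{proof}
Put $T=\{i: v\in W_i\}$. For $S\subset T$ let $B_S$ be the link of $v$ in
$W'_S$. Then $\dim B_S=n-1-|S|$ and $B_S\cap B_R=B_{S\cup R}$.
By~\eqref{faces}, $B_T$ is a sphere, and every other $B_S$ is a ball with
boundary $\bigcup_{i\in T\setminus S}B_{Si}$. The link in question is
$\bigcup_{S\subset T}S*B_S$. We show by induction on $|T|$ that this
union is an $(n-1)$-sphere for any family with these properties.

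The case $T=\emptyset$ is trivial. Otherwise choose $a\in T$, and put
$\widetilde B_S=B_S\cup(a*B_{Sa})$ for $S\subset T\setminus\{a\}$. If
$S=T\setminus\{a\}$, this is a ball together with the cone over its
boundary, so it is a sphere. For the other $S$ it is a union of two balls
that meet in a ball of codimension zero in both boundaries. So it is a
ball, and its boundary is the union of the $\widetilde B_{Si}$ over
$i\in T\setminus Sa$. Thus the family $\widetilde B_S$ has the same
properties, and $\bigcup S*\widetilde B_S=\bigcup S*B_S$.
\end{proof}

Consequently the open stars in $\widehat W$ of the vertices of $W'$ cover
a locally Euclidean space, which deformation retracts onto $W$. So the
orientation of $W$ extends coherently to all $n$-simplices of
$\widehat W$. The link of a new vertex is
\begin{equation}\label{new}
\Lk_{\widehat W}i=-\widehat{W_i}.
\end{equation}
The sign appears because the cone $i*W_i'$ is attached to $W$ from the
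outside.

\begin{proof}[Proof of Proposition~\ref{P}]
Put $\alpha(W)=\sum_v\Lk_{\widehat W}v\in\T_n$, where $v$ runs over the
vertices of $W'$. Then $\partial\alpha(W)$ is the sum of the spheres
$\Lk_{\Lk v}w$ over these $v$ and their neighbors $w$ in $\widehat W$. By
\eqref{sign}, the terms with $w\in W'$ cancel in pairs. By~\eqref{sign}
and~\eqref{new}, the terms with $w=i$ add up to $\alpha(W_i)$. Hence
$\alpha$ is a chain map.

Now let $W=P(L)$, with its facets indexed by the vertices of $L$.
Identify $W$ with the dual cell of the apex $c$ in the cone $c*L$. A
simplex of $\widehat W$ is spanned by a simplex $\sigma\in L$ and the
barycenters of simplices $c*\tau_1,\ldots,c*\tau_q$, where
$\sigma\subset\tau_1\subsetneq\cdots\subsetneq\tau_q$. Here $q\ge0$, and
$\sigma$ and $\tau_1$ may be empty. These are exactly the simplices of
the barycentric subdivision of $c*L$ relative to $L$. So
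$\widehat{P(L)}$ is a ball with oriented boundary $L$. Adding a cone with
a new apex $o$, we obtain an $n$-sphere
$$
H(L)=\widehat{P(L)}\cup(o*L),
$$
which we orient like $P(L)$. This defines a linear map
$H:\T_n\to\T_{n+1}$.

The sphere $H(L)$ has three kinds of vertices. The links of the vertices
of $P(L)'$ add up to $\alpha P(L)$. The link of $o$ is $-L$. By
\eqref{new}, the link of a vertex $v\in L$ is $-H(\Lk_Lv)$. Therefore
$\partial H(L)+H(\partial L)=\alpha P(L)-L$.
\end{proof}

\section{Manifolds of higher dimension}

\subsection{Restriction to submanifolds}

Fix a local formula $f$ with class $\psi\in H^n(\T^*(\Q))$. Let $Y$ be a
finite simplicial complex, and let $Z$ be a subcomplex such that all
simplices outside $Z$ have spheres as links. The cells dual to these
simplices form a ball complex, which is a deformation retract of
$|Y|\setminus|Z|$. By~\eqref{dual}, formula~\eqref{cochain} gives a
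cocycle on it. So the pair $(Y,Z)$ determines a class in
$H^n(|Y|\setminus|Z|)$.

In particular, let $J$ be a combinatorial manifold with boundary. The
inclusion of its interior is a homotopy equivalence, so the pair
$(J,\partial J)$ determines a class $\psi^\sharp(J)\in H^n(|J|)$.

\begin{propos}\label{boundary}
The restriction of $\psi^\sharp(J)$ to $\partial J$ is
$\psi^\sharp(\partial J)$.
\end{propos}

\begin{proof}
Put $Y=J\cup(o*\partial J)$, and let $\gamma$ be the class of the pair
$(Y,o)$. Interior simplices of $J$ have the same links in $J$ and in $Y$,
so $\gamma$ restricts to $\psi^\sharp(J)$ on $J$. For
$\sigma\in\partial J$ we have $\Lk_Y(o*\sigma)=\Lk_{\partial J}\sigma$.
Hence the cells $D(o*\sigma)$, $\sigma\ne\emptyset$, form a copy of
$(\partial J)^*$ on which our cocycle equals $f^\sharp(\partial J)$.
Pushing away from $o$ deforms this copy onto $(\partial J)^*$ inside
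$|Y|\setminus\{o\}$. So $\gamma$ restricts to $\psi^\sharp(\partial J)$
on $\partial J$.
\end{proof}

\begin{propos}\label{restrict}
1) For a closed manifold $M$, the class $\psi^\sharp(M)$ does not depend
on the triangulation.\\
2) If a closed submanifold $N\subset M$ has a product neighborhood
$N\times D^k$, then $\psi^\sharp(M)|_N=\psi^\sharp(N)$.
\end{propos}

\begin{proof}
1) Two triangulations have a common subdivision, so it suffices to
compare a triangulation $K$ with a subdivision $K_1$. Put $K$ on
$M\times0$ and $K_1$ on $M\times1$. Triangulate the prisms
$\sigma\times[0,1]$, $\sigma\in K$, as cones over their boundaries, in
order of increasing dimension. Now apply Proposition~\ref{boundary}.

2) The case $k=0$ is trivial. For $k>0$ triangulate $M$ so that
$J=N\times D^k$ is a subcomplex. By definition
$\psi^\sharp(M)|_J=\psi^\sharp(J)$. Hence
$\psi^\sharp(M)|_{\partial J}=\psi^\sharp(\partial J)$ by
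Proposition~\ref{boundary}. The inclusion of $N$ is homotopic to that of
a parallel copy in $\partial J=N\times S^{k-1}$, and there this copy has
a neighborhood $N\times D^{k-1}$. The claim follows by induction on $k$.
\end{proof}

\subsection{The classes $\phi_p$}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $H^n(\T^*(\Q))$ is dual to $H_n(\T_*)$, and
$\langle\psi,\lambda(N)\rangle=\langle\psi^\sharp(N),[N]\rangle$ for a
closed oriented combinatorial $n$-manifold $N$. So Theorem~\ref{bord} and
(A) give an isomorphism $p\mapsto\phi_p$, where $\phi_p$ is the only
class such that
\begin{equation}\label{numbers}
\langle\phi_p^\sharp(N),[N]\rangle=\langle p(N),[N]\rangle
\end{equation}
for all such $N$. It remains to show that the class
$e(M)=\phi_p^\sharp(M)-p(M)$ vanishes for every closed manifold $M$.

If $N\subset M$ has a product neighborhood, then $e(M)|_N=e(N)$. This
follows from Proposition~\ref{restrict} and the stability of $p$. So if
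$M$ is oriented and $\dim M\ge2n+2$, then $e(M)=0$ by~\eqref{numbers}
and~(B). An oriented $M$ of any dimension has a product neighborhood in
$M\times S^{2n+2}$, and again $e(M)=0$.

Finally, let $\pi:\widetilde M\to M$ be the orientation covering of an
arbitrary $M$, with the lifted triangulation. It preserves links and
tangent bundles, so $\pi^*e(M)=e(\widetilde M)=0$. A finite covering is
injective on rational cohomology, and therefore $e(M)=0$.
\end{proof}

\end{document}
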